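\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
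\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Cr}{Cr}

\title[Ranks in fixed codimension]{Ranks of $A$-hypergeometric systems of fixed codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A$-hypergeometric systems; holonomic rank; rank jumps; hyperplane arrangements.}
\subjclass[2020]{Primary: 33C70; Secondary: 14M25, 52C35}

\begin{document}

\begin{abstract}
We determine how far the rank of an $A$-hypergeometric system can exceed the normalized volume when the codimension $m=n-d$ of the $d\times n$ matrix $A$ is fixed.

Saito, Sturmfels, and Takayama bounded the ratio of rank to volume by $2^{2d}$ and asked for a better bound. We prove that, for every $m\ge2$, the best bound has order exactly $(\log d)^{m-1}$. In particular, the ratio is unbounded already in codimension two. We also prove that the largest rank of a system of codimension $m$ and volume at most $V$ has order $V(\log V)^{m-1}$.

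The upper bounds follow from a length estimate for modules attached to sets of chambers of a hyperplane arrangement. The lower bounds come from explicit solutions, each of which is a monomial times a product of logarithms.
\end{abstract}
\maketitle

\section{Introduction}

The rank of an $A$-hypergeometric system is a normalized volume for generic parameters, and it may be larger for special ones. This paper determines the order of magnitude of the largest possible rank when the number of essential variables is fixed. This is the setting of the classical theory of hypergeometric series in two, three, or more variables, with any number of parameters.

Let us fix the terminology. Let $A=(a_{ij})$ be a $d\times n$ integer matrix whose columns generate $\Z^d$. We always assume that $A$ is \emph{pointed}, that is, its columns lie in an open linear half-space. We call $A$ \emph{homogeneous} if $(1,\dots,1)$ lies in its row space. Put
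\[
L:=\Ker_\Z(A),\qquad m:=\rank L=n-d .
\]
We call $m$ the \emph{codimension} of $A$. Write $\N=\{0,1,2,\dots\}$, and let $u_+,u_-\in\N^n$ be the positive and negative parts of $u\in\Z^n$. For $\beta\in\C^d$, the $A$-hypergeometric system $M_A(\beta)$ is the quotient of the Weyl algebra $\C\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ by the left ideal generated by
\begin{equation}\label{eq:system}
\partial^{u_+}-\partial^{u_-}\quad(u\in L),\qquad
\sum_{j=1}^n a_{ij}x_j\partial_j-\beta_i\quad(i=1,\dots,d).
\end{equation}
Up to a monomial factor, its solutions are functions of $m$ variables. Its \emph{rank} is the dimension of the space of holomorphic solutions near a generic point. The normalized volume $\vol(A)$ is $d!$ times the Euclidean volume of the convex hull of the origin and the columns of $A$.

One has $\rank M_A(\beta)\ge\vol(A)$, with equality for generic $\beta$ \cite{GZK,Ado,SST,MMW}. The first example of strict inequality, due to Sturmfels and Takayama \cite{ST}, has codimension two. Equality holds for all $\beta$ exactly when the toric ring of $A$ is Cohen--Macaulay; see \cite{Mat} for homogeneous $A$ of codimension two and \cite{MMW} in general. Much less is known about the size of the excess. For homogeneous $A$, Saito, Sturmfels, and Takayama proved
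\begin{equation}\label{eq:SST}
\rank M_A(\beta)\le 2^{2d}\vol(A),
\end{equation}
remarked that this is probably far from optimal, and asked whether $2^{2d}$ can be replaced by a polynomial in $d$ \cite[Corollary~4.1.2 and p.~159]{SST}. Matusevich and Walther posed the problem of the size of the excess again, and obtained the excess $d-1$ in codimension $d$ \cite{MW}. Fern\'andez-Fern\'andez \cite{FF} showed that the ratio of rank to volume can be exponential in $d$, using matrices whose codimension grows linearly with $d$. Berkesch gave a combinatorial formula for the rank \cite{Ber}. Sharp bounds are known for projective monomial curves \cite{CDD}, for $d=3$ \cite{BF3}, and for the so-called simple parameters \cite{BF}. For a fixed codimension $m\ge2$, these results leave the ratio anywhere between a constant and an exponential function of $d$.

We close this gap for every $m$. Let $\rho(d,m)$ be the supremum of $\rank M_A(\beta)/\vol(A)$ over all $d\times(d+m)$ matrices $A$ and all $\beta$. We prove that
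\begin{equation}\label{eq:main}
c_m(\log d)^{m-1}\le\rho(d,m)\le C_m(\log d)^{m-1}\qquad(d,m\ge2),
\end{equation}
with positive constants depending only on $m$. Thus, in each fixed codimension, the question of \cite{SST} has an affirmative answer with a polylogarithmic bound, and the exponent $m-1$ cannot be lowered. For $m\le1$ the toric ring is Cohen--Macaulay and $\rho(d,m)=1$.

The upper bound is Theorem~\ref{thm:upper}. We normalize the coefficients of series solutions as in Okuyama and Saito \cite[Proposition~4.3]{OS}, so that they depend only on the chambers of a hyperplane arrangement in $\R^m$. Okuyama \cite{Oku} has expressed the dimension of the space of formal series solutions as a finite sum of lengths of modules obtained in this way. What we need is an estimate of such lengths that holds for an arbitrary set of chambers. It is given in Theorem~\ref{thm:length}, and its proof combines a filtration by flats with cuttings of the arrangement at every dyadic scale.

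For the lower bound, we start from a sublattice of $\Z^m$. Each coordinate box centered at the origin and free of nonzero vectors of the sublattice gives a family of logarithmic solutions. For a suitable sublattice of index $p$, the number of such boxes is at least a constant times $p(\log p)^{m-1}$. The resulting two-sided estimates, in terms of $d$ and in terms of the volume, are collected in Theorem~\ref{thm:main}. We make no attempt to optimize the dependence of the constants on $m$.

The sections are arranged in the following order. In \S\ref{sec:prelim} we prepare estimates for vector configurations and arrangements. In \S\ref{sec:sign} we define sign modules and bound their lengths, and in \S\ref{sec:upper} we deduce the upper bound for the rank. The systems of large rank are constructed in \S\ref{sec:lower}. We end with a numerical example and a question in \S\ref{sec:example}.

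\section{Configurations and arrangements}\label{sec:prelim}

This section contains three independent preliminaries. Throughout the paper, $O_m(\cdot)$ hides a constant that depends only on $m$.

\subsection{Cocircuit ideals}

A \emph{configuration} is a finite family $(\ell_j)_{j\in Z}$ of nonzero vectors in a complex vector space, with repetitions allowed. We denote it by its index set $Z$. Let $W_Z$ be its span, and put $\rk Z:=\dim W_Z$. Let $S_Z$ be the symmetric algebra of $W_Z$, and let $\fkm_Z\subset S_Z$ be the ideal generated by $W_Z$. For $J\subset Z$, put $\ell^J:=\prod_{j\in J}\ell_j$.

We write $i_k(Z)$ for the number of independent $k$-element subsets of $Z$, and $\kappa(Z):=i_{\rk Z}(Z)$ for the number of bases. Thus $i_0(Z)=1$ and $\kappa(\emptyset)=1$. A \emph{flat} of $Z$ is a subset of the form $\{j\in Z\mid\ell_j\in H\}$, where $H$ is a linear subspace. For $F\subset Z$, the \emph{contraction} $Z/F$ is the configuration of the nonzero images of the $\ell_j$ in $W_Z/W_F$. The \emph{cocircuit ideal} is
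\[
\fkc(Z):=\Bigl\langle\,\prod_{j\in Z,\ \ell_j\notin H}\ell_j\ \Bigm|\ H\subset W_Z\text{ a linear hyperplane}\Bigr\rangle\subset S_Z .
\]
In particular, $S_\emptyset=\C$ and $\fkc(\emptyset)=0$. By considering the hyperplanes that contain $W_F$, we obtain a surjection
\begin{equation}\label{eq:contraction}
S_{Z/F}/\fkc(Z/F)\longrightarrow S_Z/\bigl(\fkc(Z)+\fkm_FS_Z\bigr).
\end{equation}

The next lemma is classical in the theory of box splines \cite{DM}.

\begin{lemma}\label{lem:cocircuit}
The graded algebra $S_Z/\fkc(Z)$ has dimension at most $\kappa(Z)$, and it vanishes in degrees greater than $|Z|-\rk Z$.
\end{lemma}

\begin{proof}
Denote the algebra by $Q(Z)$. We use induction on $|Z|$, the case $Z=\emptyset$ being clear. Take $j\in Z$. By \eqref{eq:contraction}, $Q(Z)/\ell_jQ(Z)$ is a quotient of $Q(Z/\{j\})$. If $Z\setminus\{j\}$ does not span $W_Z$, then $\ell_j\in\fkc(Z)$ and $\kappa(Z)=\kappa(Z/\{j\})$. If it spans $W_Z$, then $\ell_j\fkc(Z\setminus\{j\})\subset\fkc(Z)$. In this case $\ell_jQ(Z)$ is a quotient of $Q(Z\setminus\{j\})$ with degrees raised by one, and $\kappa(Z)=\kappa(Z/\{j\})+\kappa(Z\setminus\{j\})$. Both assertions follow in either case.
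\end{proof}

In low degrees, a small subconfiguration can replace $Z$. We select it in the same way as a sparse connectivity certificate of a graph \cite{NI}.

\begin{lemma}\label{lem:sparse}
Let $r=\rk Z\ge1$, let $q$ be a positive integer, and let $Y\subset Z$ satisfy $|Y|<q$. Then there is a set $U$ of rank $r$ with $Y\subset U\subset Z$ such that
\begin{gather}
\fkc(U)\subset\fkc(Z)+\fkm_Z^{2q},\label{eq:sparse1}\\
\kappa(U)\sum_{k=0}^r i_k(Z)q^{-k}\le(2r+2)^r\kappa(Z).\label{eq:sparse2}
\end{gather}
\end{lemma}

\begin{proof}
For $t=1,\dots,2q$, choose a maximal independent subset $U_t$ of $Z\setminus(U_1\cup\dots\cup U_{t-1})$. Put $U:=Y\cup U_1\cup\dots\cup U_{2q}$. Then $\rk U=r$ and $|U|\le(2r+1)q$.

Let $H\subset W_Z$ be a hyperplane. If every $j\in Z$ with $\ell_j\notin H$ lies in $U$, then $H$ gives the same generator of $\fkc(U)$ and of $\fkc(Z)$. Otherwise, take $j\in Z\setminus U$ with $\ell_j\notin H$. By maximality, $\ell_j$ lies in the span of every $U_t$. Hence every $U_t$ contains a vector outside $H$, and the generator of $\fkc(U)$ given by $H$ has degree at least $2q$. This proves \eqref{eq:sparse1}.

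Let $\iota\subset Z$ be independent of size $k$, and let $\tau$ be a basis of $U$. Choose $\tau'\subset\tau$ of size $r-k$ such that $\iota\cup\tau'$ is a basis of $Z$. The triple $(\iota\cup\tau',\iota,\tau\setminus\tau')$ determines the pair $(\iota,\tau)$. Therefore
\[
i_k(Z)\,\kappa(U)\le\kappa(Z)\binom rk|U|^k\le\kappa(Z)\binom rk(2r+1)^kq^k .
\]
Dividing by $q^k$ and summing over $k$ gives \eqref{eq:sparse2}.
\end{proof}

\subsection{Partitions with few crossings}\label{subsec:cuttings}

An \emph{arrangement} is a finite family $(f_j)_{j\in Z}$ of nonconstant real affine functions on $\R^m$. Their linear parts $\ell_j$ form a configuration of linear forms, to which the preceding notation applies. A \emph{point set} for $Z$ is a nonempty finite set $X\subset\R^m$ on which no $f_j$ has a zero. We say that $j$ \emph{crosses} a subset of $X$ if $f_j$ takes both signs on it.

We use the cutting theorem of Chazelle and Friedman \cite{CF}: given $N$ hyperplanes in $\R^m$ and a real number $t\ge1$, one can cover $\R^m$ by $O_m(t^m)$ closed, possibly unbounded, $m$-dimensional simplices, the interior of each of which meets at most $N/t$ of the hyperplanes. We need a version that takes linear dependences into account. It follows by the sampling method of Clarkson and Shor \cite{CS}; compare \cite{dBS}.

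\begin{lemma}\label{lem:cutting}
Let $X$ be a point set for an arrangement $Z$ in $\R^m$, and let $q$ be a positive integer. Then $X$ can be partitioned into
\[
O_m\Bigl(\sum_{k\ge0}i_k(Z)q^{-k}\Bigr)
\]
nonempty parts, each crossed by fewer than $q$ elements of $Z$.
\end{lemma}

\begin{proof}
Choose a simplex $\Omega$ containing $X$ in its interior, and let $Z_0$ be the set of its $m+1$ facet hyperplanes. We identify $j\in Z$ with the hyperplane $f_j=0$. A small change of the constant terms affects neither the signs on $X$ nor the numbers $i_k(Z)$. Hence we may assume that the members of $Z\cup Z_0$ through any given point have independent normals. Fix a linear height function that takes distinct values at the vertices of the arrangement $Z\cup Z_0$.

A subset $R\subset Z$ subdivides $\Omega$ into polytopes. Let $\cT(R)$ be the set of $m$-simplices of the bottom-vertex triangulation of this subdivision. These are the simplices $\conv(v_0,\dots,v_m)$, where $P_0\subset\dots\subset P_m$ are faces of the subdivision with $\dim P_i=i$, the point $v_i$ is the lowest vertex of $P_i$, and $v_i\notin P_{i-1}$ for $i\ge1$. They cover $\Omega$. The subdivision has at most $2^{m+1}\sum_k i_k(R)$ vertices, and each vertex starts at most $2^mm!$ such flags. Thus
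\begin{equation}\label{eq:Tsize}
|\cT(R)|=O_m\Bigl(\sum_k i_k(R)\Bigr).
\end{equation}

Suppose that $\Delta\in\cT(R_0)$ for some $R_0$, with flag $(P_i)$ and vertices $(v_i)$. Let $\Def(\Delta)\subset Z$ consist of the hyperplanes through a vertex of $\Delta$, and let $\Cr(\Delta)\subset Z$ consist of those meeting its interior. Then $|\Def(\Delta)|\le m(m+1)$. We claim that
\begin{equation}\label{eq:locality}
\Delta\in\cT(R)\iff\Def(\Delta)\subset R\ \text{ and }\ \Cr(\Delta)\cap R=\emptyset .
\end{equation}
The conditions are necessary, because a vertex lies on exactly $m$ members of $Z\cup Z_0$ and a simplex of $\cT(R)$ lies in a cell for $R$. Conversely, assume the conditions. Then $\Delta$ lies in a cell $P'_m$ for $R$. The space $\aff P_i=\aff(v_0,\dots,v_i)$ is an intersection of members of $\Def(\Delta)\cup Z_0$, so $P'_i:=P'_m\cap\aff P_i$ is an $i$-dimensional face for $R$. The same hyperplanes pass through $v_i$ in both subdivisions, and hence $P'_i$ and $P_i$ coincide near $v_i$. By convexity, $v_i$ is the lowest vertex of $P'_i$. This proves \eqref{eq:locality}.

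Let $R_\pi$ contain each element of $Z$ independently with probability $\pi$. By \eqref{eq:locality}, $\Delta$ belongs to $\cT(R_\pi)$ with probability $\pi^{|\Def(\Delta)|}(1-\pi)^{|\Cr(\Delta)|}$. Take $\pi=1/q$. Since $(1-\pi)(1+\pi/2)\le1-\pi/2$, a termwise comparison and \eqref{eq:Tsize} give
\[
\E\sum_{\Delta\in\cT(R_\pi)}(1+\pi/2)^{|\Cr(\Delta)|}
\le2^{m(m+1)}\,\E\,|\cT(R_{\pi/2})|
=O_m\Bigl(\sum_k i_k(Z)q^{-k}\Bigr).
\]
As $(1+\pi/2)^{2q}\ge2$, there is therefore a set $R$ with
\[
\sum_{\Delta\in\cT(R)}\bigl(1+|\Cr(\Delta)|/q\bigr)^m=O_m\Bigl(\sum_k i_k(Z)q^{-k}\Bigr).
\]
For each $\Delta\in\cT(R)$, apply the cutting theorem to $\Cr(\Delta)$ with $t=1+|\Cr(\Delta)|/q$, and intersect the resulting simplices with $\Delta$. A hyperplane that strictly separates two points of a full-dimensional convex set meets its interior. Hence the points of $X$ in any one of these intersections are crossed by at most $|\Cr(\Delta)|/t<q$ elements. Assigning each point of $X$ to one intersection that contains it gives the partition.
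\end{proof}

\subsection{Maximal minors and the volume}\label{subsec:minors}

Let $A$ be homogeneous of codimension $m\ge1$. Let $B$ be an $n\times m$ matrix whose columns form a $\Z$-basis of $L$, and let $b_1,\dots,b_n$ be its rows. For an $m$-element set $\tau\subset\{1,\dots,n\}$, let $B_\tau$ be the submatrix with rows in $\tau$, and let $\cone(\tau)\subset\R^m$ be the cone generated by these rows. Put
\[
\delta(A):=\sum_\tau|\det B_\tau| .
\]
The number $|\det B_\tau|$ equals the absolute value of the complementary maximal minor of $A$. By Gale duality, for generic $w\in\R^n$ the maximal simplices of the regular triangulation of $A$ defined by $w$ are the complements of the sets $\tau$ with $B^Tw\in\cone(\tau)$; see \cite[\S5.4]{DRS}. Consequently,
\begin{equation}\label{eq:Gale}
\vol(A)=\sum_{\tau:\ \omega\in\cone(\tau)}|\det B_\tau|\qquad\text{for almost all }\omega\in\R^m .
\end{equation}

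\begin{lemma}\label{lem:minors}
We have $\delta(A)\le(2m)^m\vol(A)$.
\end{lemma}

\begin{proof}
Choose $m$ points of the zonotope $P=\sum_j[-b_j,b_j]$ with largest determinant in absolute value, and use them as a new basis of $\R^m$. This multiplies all $|\det B_\tau|$ by one constant. Let $\delta$ and $V$ be the new values of $\delta(A)$ and of the sum in \eqref{eq:Gale}. It suffices to bound $\delta/V$.

In the new coordinates, $P$ contains the standard cross-polytope and is contained in $[-1,1]^m$. Since $P$ has volume $2^m\delta$, it follows that
\[
\delta\ge1/m!,\qquad\sum_j\|b_j\|_1\le m .
\]
For $\det B_\tau\ne0$, put $\nu_\tau:=\prod_{j\in\tau}\|b_j\|_1$. Then $\sum_\tau\nu_\tau\le m^m/m!$. By the triangle inequality, the integral of $e^{-\|\omega\|_1}$ over $\cone(\tau)$ is at least $|\det B_\tau|/\nu_\tau$. Integrating \eqref{eq:Gale} against $e^{-\|\omega\|_1}$ and applying the Cauchy--Schwarz inequality, we get
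\[
2^mV\ge\sum_\tau\frac{|\det B_\tau|^2}{\nu_\tau}\ge\frac{m!\,\delta^2}{m^m}\ge\frac{\delta}{m^m}. \qedhere
\]
\end{proof}

\section{Sign modules}\label{sec:sign}

We now attach a module of finite length to a point set and estimate that length. Let $X$ be a point set for an arrangement $Z$ in $\R^m$. For $z\in X$, put
\[
I(z):=\{j\in Z\mid f_j(z)<0\}.
\]

\begin{definition}
The \emph{sign module} $N(X,Z)$ is the $S_Z$-module with generators $e_z$ $(z\in X)$ and relations $\fkc(Z)e_z=0$ and
\begin{equation}\label{eq:relation}
\ell^{I(z')\setminus I(z)}e_z=\ell^{I(z)\setminus I(z')}e_{z'}\qquad(z,z'\in X).
\end{equation}
We put $\lambda(X,Z):=\dim_\C N(X,Z)$.
\end{definition}

By Lemma~\ref{lem:cocircuit}, $\lambda(X,Z)$ is finite and $\fkm_Z$ acts nilpotently on $N(X,Z)$. The definition applies to every subarrangement $F\subset Z$, with $I(z)\cap F$ in place of $I(z)$. Note that $\lambda(X,\emptyset)=1$.

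\subsection{The filtration by flats}

The following lemma reduces the rank of the arrangement.

\begin{lemma}\label{lem:flats}
Let $r=\rk Z\ge1$, and let $Y\subset U\subset Z$ with $\rk U=r$. Assume that $Y$ contains every element that crosses $X$. Let $N$ be an $S_Z$-module that is annihilated by $\fkc(U)$ and generated by elements $e_z$ $(z\in X)$ satisfying \eqref{eq:relation}. Then
\[
\dim_\C\fkm_Z^{|Y|}N\le\sum_F\lambda(X,F)\,\kappa(U/F),
\]
where $F$ runs over the flats of $Y$ of rank less than $r$.
\end{lemma}

\begin{proof}
For a flat $F$ of $Y$ and $z\in X$, put
\[
e_{z,F}:=\ell^{\,Y\setminus(F\cup I(z))}e_z .
\]
Let $N_k\subset N$ be generated by the $e_{z,F}$ with $\rk F\le k$, and put $N_{-1}:=0$.

We first show that $\fkm_Z^{|Y|}N\subset N_{r-1}$. If $\rk Y<r$, this is clear from $e_{z,Y}=e_z$. If $\rk Y=r$, then $\fkm_Z^{|Y|}\subset\fkc(Y)$ by Lemma~\ref{lem:cocircuit}. Every generator of $\fkc(Y)$ has the form $\ell^{Y\setminus F}$ for a flat $F$ of rank less than $r$, and $\ell^{Y\setminus F}e_z$ is a multiple of $e_{z,F}$. This gives the inclusion.

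Now fix a flat $F$ of $Y$ of rank $k<r$. For $z,z'\in X$ we have $I(z')\setminus I(z)\subset Y$, and therefore
\[
\ell^{(I(z')\setminus I(z))\cap F}\,e_{z,F}
=\ell^{\,Y\setminus(F\cup I(z)\cup I(z'))}\,\ell^{I(z')\setminus I(z)}\,e_z .
\]
By \eqref{eq:relation}, the right-hand side is symmetric in $z$ and $z'$. Hence the $e_{z,F}$ satisfy the relations \eqref{eq:relation} for the arrangement $F$. Moreover, a generator of $\fkc(F)$ has the form $\ell^{F\setminus G}$, where $G\subset F$ is a flat of $Y$ of rank less than $k$, and
\[
\ell^{F\setminus G}e_{z,F}=\ell^{(F\setminus G)\cap I(z)}e_{z,G}\in N_{k-1}.
\]
Thus the submodule $N'_F$ of $N_k/N_{k-1}$ generated by the $e_{z,F}$ $(z\in X)$ is a quotient of $S_Z\otimes_{S_F}N(X,F)$.

The module $N(X,F)$ has a composition series with $\lambda(X,F)$ factors $S_F/\fkm_F$. It induces a filtration of $N'_F$ with $\lambda(X,F)$ cyclic factors, each annihilated by $\fkm_FS_Z+\fkc(U)$. Since $S_U=S_Z$, each factor has dimension at most $\kappa(U/F)$, by \eqref{eq:contraction} and Lemma~\ref{lem:cocircuit}. Finally, $N_k/N_{k-1}$ is the sum of the $N'_F$ with $\rk F=k$. Summing over $k<r$ proves the lemma.
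\end{proof}

\subsection{The length estimate}

The bound below is independent of the point set.

\begin{theorem}\label{thm:length}
Let $X$ be a point set for an arrangement $Z$ in $\R^m$ of rank $r\ge1$. Then
\[
\lambda(X,Z)=O_m\bigl(\kappa(Z)\,(\log_2(2|Z|))^{r-1}\bigr).
\]
\end{theorem}

\begin{proof}
We argue by induction on $r\le m$. Write $N=N(X,Z)$, $\fkm=\fkm_Z$, and $h=\log_2(2|Z|)\ge1$. By Lemma~\ref{lem:cocircuit}, $\fkm^{|Z|}N=0$.

Let $r=1$. All $\ell_j$ are nonzero multiples of one real linear form $\ell$, and $S_Z=\C[\ell]$. List the points of $X$ as $z_1,z_2,\dots$ so that $\ell(z_1)\le\ell(z_2)\le\cdots$. The submodule generated by $e_{z_1}$ has dimension at most $|Z|$. By \eqref{eq:relation}, adjoining $e_{z_i}$ to the preceding generators raises the dimension by at most $|I(z_{i-1})\setminus I(z_i)|$. Each $f_j$ changes sign at most once along the list. Hence $\lambda(X,Z)\le2|Z|=2\kappa(Z)$.

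Let $r\ge2$. We have
\[
\lambda(X,Z)=\sum_q\dim_\C\bigl(\fkm^{q-1}N/\fkm^{2q-1}N\bigr),
\]
where $q=1,2,4,\dots$ runs over the powers of two not exceeding $|Z|$. There are at most $h$ of them. It is therefore enough to prove, for each $q$, that
\begin{equation}\label{eq:layer}
\dim_\C\bigl(\fkm^{q-1}N/\fkm^{2q-1}N\bigr)=O_m\bigl(\kappa(Z)h^{r-2}\bigr).
\end{equation}

Put $\sigma:=\sum_k i_k(Z)q^{-k}$, and partition $X$ into $O_m(\sigma)$ parts by Lemma~\ref{lem:cutting}. For a part $X'$, let $N_{X'}$ be the submodule of $N/\fkm^{2q-1}N$ generated by the $e_z$ with $z\in X'$. The module in \eqref{eq:layer} is the sum of the submodules $\fkm^{q-1}N_{X'}$.

Fix $X'$, and let $Y$ be the set of elements that cross it. Then $|Y|\le q-1$. Choose $U$ by Lemma~\ref{lem:sparse}. By \eqref{eq:sparse1}, $\fkc(U)$ annihilates $N_{X'}$. Lemma~\ref{lem:flats}, the induction hypothesis, and $\lambda(X',\emptyset)=1$ give
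\[
\dim_\C\fkm^{q-1}N_{X'}\le\sum_F\lambda(X',F)\,\kappa(U/F)
=O_m\Bigl(h^{r-2}\sum_F\kappa(F)\,\kappa(U/F)\Bigr),
\]
where $F$ runs over the flats of $Y$ of rank less than $r$. A basis of $F$ and a basis of $U/F$ together form a basis of $U$, and the first of them determines the flat $F$. Hence the last sum is at most $2^r\kappa(U)$, which is $O_m(\kappa(Z)/\sigma)$ by \eqref{eq:sparse2}. Adding these estimates over the $O_m(\sigma)$ parts, we obtain \eqref{eq:layer}.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we embed the series solutions of $M_A(\beta)$ into duals of sign modules. Until Theorem~\ref{thm:upper}, the matrix $A$ is homogeneous of codimension $m\ge1$. Let $B$ be as in \S\ref{subsec:minors}, and put
\[
S:=\C[s_1,\dots,s_m],\qquad\ell_j:=b_j\cdot s\in S\quad(j=1,\dots,n).
\]

\subsection{Series solutions}

Fix a generic weight $w\in\R^n$ for $M_A(\beta)$. We may assume that $w\cdot u\ne0$ for all nonzero $u\in L$. Let $\Lambda$ be a coset of $L$ in the affine space $\{v\in\C^n\mid Av=\beta\}$. We denote by $\Sol_\Lambda$ the space of formal solutions of \eqref{eq:system} of the form
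\[
\phi=\sum_{v\in\Lambda}x^v\,r_v(\log x),\qquad r_v\in\C[y_1,\dots,y_n],
\]
such that $\operatorname{Re}(w\cdot v)$ is bounded below on $\{v\mid r_v\ne0\}$.

Since $A$ is homogeneous, $M_A(\beta)$ is regular holonomic and has $\rank M_A(\beta)$ linearly independent series solutions in the direction $w$, each lying in some $\Sol_\Lambda$. This is \cite[Theorems~2.4.9, 2.5.1, and 2.5.16]{SST}; see also \cite[\S2]{DMM}. Therefore
\begin{equation}\label{eq:rank-series}
\rank M_A(\beta)\le\sum_\Lambda\dim_\C\Sol_\Lambda .
\end{equation}

Choose $v^0\in\Lambda$, and define an arrangement in $\R^m$ by
\[
Z_\Lambda:=\{j\mid v^0_j\in\Z,\ b_j\ne0\},\qquad
f_j(z):=v^0_j+b_j\cdot z+\tfrac12\quad(j\in Z_\Lambda).
\]
The set $Z_\Lambda$ does not depend on $v^0$. With the usual notation $\nsupp(v)=\{j\mid v_j\in\Z_{<0}\}$ for the negative support, we have
\[
I(z)=\nsupp(v^0+Bz)\cap Z_\Lambda\qquad(z\in\Z^m).
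\]
Let $X_\Lambda\subset\Z^m$ be a finite set on which $I(z)$ takes all the values it takes on $\Z^m$.

\subsection{Normalization of the coefficients}

The normalization in the next proof is that of \cite[Proposition~4.3]{OS}, and assertion (1) is also contained in \cite{Oku}. We include the argument for completeness.

\begin{proposition}\label{prop:embedding}
Let $\Lambda$ be a coset as above.
\begin{enumerate}
\item If $\rk Z_\Lambda<m$, then $\Sol_\Lambda=0$.
\item If $\rk Z_\Lambda=m$, then $\dim_\C\Sol_\Lambda\le\lambda(X_\Lambda,Z_\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi\in\Sol_\Lambda$. The Euler equations say that $\sum_ja_{ij}\,\partial r_v/\partial y_j=0$ for all $i$ and $v$. Thus $r_v$ lies in $\cP:=\C[\eta_1,\dots,\eta_m]$, where $\eta=B^Ty$. We make $\cP$ a module over $\C[[s]]\supset S$ by letting $s_i$ act as $\partial/\partial\eta_i$. Then $\partial/\partial y_j$ acts on $\cP$ as $\ell_j$.

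Let $v,v'\in\Lambda$, and put $u:=v-v'$ and $\mu:=v-u_+=v'-u_-$. The coefficient of $x^\mu$ in $(\partial^{u_+}-\partial^{u_-})\phi=0$ gives
\begin{equation}\label{eq:recurrence}
\Bigl(\prod_{j}\prod_{t=1}^{(u_+)_j}(\mu_j+t+\ell_j)\Bigr)r_v
=\Bigl(\prod_{j}\prod_{t=1}^{(u_-)_j}(\mu_j+t+\ell_j)\Bigr)r_{v'} .
\end{equation}
For each $j$, choose units $\varepsilon_j(a)\in\C[[s]]$, indexed by $a\in v^0_j+\Z$, such that
\[
\frac{\varepsilon_j(a)}{\varepsilon_j(a-1)}=
\begin{cases}a+\ell_j&(a\ne0),\\ 1&(a=0).\end{cases}
\]
Put $\varepsilon(\nu):=\prod_j\varepsilon_j(\nu_j)$ for $\nu\in v^0+\Z^n$. Write $v=v^0+Bz$ and $v'=v^0+Bz'$. On the left of \eqref{eq:recurrence}, a factor with $\mu_j+t=0$ occurs exactly when $j\in I(z')\setminus I(z)$. Hence the operator on the left is $\varepsilon(\mu)^{-1}\varepsilon(v)\,\ell^{I(z')\setminus I(z)}$, and similarly on the right. The elements $c_z:=\varepsilon(v^0+Bz)\,r_{v^0+Bz}\in\cP$ therefore satisfy
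\begin{equation}\label{eq:normalized}
\ell^{I(z')\setminus I(z)}c_z=\ell^{I(z)\setminus I(z')}c_{z'}\qquad(z,z'\in\Z^m).
\end{equation}
In particular, $c_z$ depends only on $I(z)$, and $\phi$ is determined by the $c_z$ with $z\in X_\Lambda$.

Let $G\subset Z_\Lambda$ have rank less than $m$. There is a nonzero $\gamma\in\Z^m$ with $b_j\cdot\gamma=0$ for all $j\in G$. After a change of sign we have $w\cdot B\gamma<0$. Let $z\in\Z^m$, and put $z'=z+t\gamma$ for a large integer $t$. Then $c_{z'}=0$ and $I(z')\setminus I(z)\subset Z_\Lambda\setminus G$. By \eqref{eq:normalized},
\begin{equation}\label{eq:vanishing}
\ell^{Z_\Lambda\setminus G}\,c_z=0 .
\end{equation}

(1) Taking $G=Z_\Lambda$ in \eqref{eq:vanishing}, we get $\phi=0$.

(2) Here $S_{Z_\Lambda}=S$, and \eqref{eq:vanishing} shows that $\fkc(Z_\Lambda)c_z=0$. Hence $e_z\mapsto c_z$ defines an $S$-linear map from $N:=N(X_\Lambda,Z_\Lambda)$ to $\cP$, and we obtain a linear injection $\Sol_\Lambda\to\Hom_S(N,\cP)$. A polynomial is determined by its derivatives at the origin. Thus composition with evaluation at $\eta=0$ embeds $\Hom_S(N,\cP)$ into $\Hom_\C(N,\C)$.
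\end{proof}

\subsection{Summation over the cosets}

\begin{lemma}\label{lem:cosets}
The sum of $\kappa(Z_\Lambda)$ over the cosets $\Lambda$ with $\rk Z_\Lambda=m$ equals $\delta(A)$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $\det B_\tau\ne0$. The projection $v\mapsto(v_j)_{j\in\tau}$ is a bijection from $\{v\mid Av=\beta\}$ onto $\C^\tau$, and it maps $L$ onto $B_\tau\Z^m$. Hence the cosets $\Lambda$ with $\tau\subset Z_\Lambda$ correspond to the elements of $\Z^\tau/B_\tau\Z^m$. There are $|\det B_\tau|$ of them. Now sum over $\tau$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $A$ be a pointed $d\times n$ matrix of codimension $m\ge1$, not necessarily homogeneous. For every $\beta\in\C^d$,
\[
\rank M_A(\beta)=O_m\Bigl(\vol(A)\,\bigl(1+\log\min\{d,\vol(A)\}\bigr)^{m-1}\Bigr).
\]
\end{theorem}

\begin{proof}
Suppose first that $A$ is homogeneous, and let $\rk Z_\Lambda=m$. Clearly $|Z_\Lambda|\le d+m$. Every element of $Z_\Lambda$ belongs to a basis, so Lemmas~\ref{lem:cosets} and~\ref{lem:minors} also give
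\[
|Z_\Lambda|\le m\,\kappa(Z_\Lambda)\le m\,\delta(A)\le m(2m)^m\vol(A).
\]
Hence $\log_2(2|Z_\Lambda|)=O_m(h)$, where $h:=1+\log\min\{d,\vol(A)\}$. By \eqref{eq:rank-series}, Proposition~\ref{prop:embedding}, Theorem~\ref{thm:length}, and Lemma~\ref{lem:cosets},
\[
\rank M_A(\beta)\le\sum_{\rk Z_\Lambda=m}\lambda(X_\Lambda,Z_\Lambda)=O_m\bigl(h^{m-1}\delta(A)\bigr).
\]
Lemma~\ref{lem:minors} completes the proof in this case.

In general, let $\widetilde A$ be obtained from $A$ by adjoining a zero column and then a row of ones. It is a homogeneous $(d+1)\times(n+1)$ matrix with the same codimension and volume as $A$. By a theorem of Berkesch, $\rank M_A(\beta)=\rank M_{\widetilde A}(\beta_0,\beta)$ for pointed $A$ and generic $\beta_0\in\C$; see \cite[Theorem~7.5]{DMM} and \cite[Theorem~6.1]{BFM}. The homogeneous case applies to $\widetilde A$.
\end{proof}

\section{Systems of large rank}\label{sec:lower}

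This section shows that Theorem~\ref{thm:upper} is sharp. We fix $m\ge2$.

\subsection{The matrices}\label{subsec:matrices}

Let $p$ be a prime, and let $g\in\{0,\dots,p-1\}^m$ be nonzero. The lattice
\[
\Gamma:=\{\gamma\in\Z^m\mid g\cdot\gamma\equiv0\bmod p\}
\]
has index $p$ in $\Z^m$. Let $k\ge1$ and $n\ge2mk+2$ be integers. We label $2mk+2$ of the coordinates of $\C^n$ by $(i,l,\pm)$, where $1\le i\le m$ and $1\le l\le k$, and by $(0,\pm)$. Define an injective linear map $\Phi:\C^m\to\C^n$ and a vector $v^0\in\Z^n$ by
\begin{gather*}
\Phi(z)_{i,l,\pm}=\pm z_i,\qquad\Phi(z)_{0,\pm}=\pm\frac{g\cdot z}{p},\\
v^0_{i,l,+}=-l,\qquad v^0_{i,l,-}=l-1,
\end{gather*}
all other coordinates being zero.

The lattice $L:=\Phi(\Gamma)$ equals $\Phi(\R^m)\cap\Z^n$. Hence $\Z^n/L$ is free of rank $d=n-m$. Let $A$ be the matrix of a surjection $\Z^n\to\Z^d$ with kernel $L$, and put $\beta:=Av^0$. The coordinates of every vector of $L$ add up to zero, so $A$ is homogeneous.

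\begin{lemma}\label{lem:volume}
We have $\vol(A)=k^mp+k^{m-1}(g_1+\dots+g_m)$.
\end{lemma}

\begin{proof}
We may take for $B$ the product of the matrix of $\Phi$ and a basis matrix of $\Gamma$. Thus we may evaluate \eqref{eq:Gale} on the rows of $\Phi$, provided that all determinants are multiplied by $p$. The nonzero rows are $k$ copies of each of the vectors $\pm e_i$, together with $\pm g/p$. A generic $\omega$ lies in $k^m$ cones spanned by $m$ rows of the first kind, and each contributes $p$. For each $i$ with $g_i\ne0$, it lies in $k^{m-1}$ cones spanned by one of $\pm g/p$ and one row $\pm e_{i'}$ for every $i'\ne i$. Each of these contributes $g_i$. There are no other bases.
\end{proof}

\subsection{Logarithmic solutions}

Put
\[
\Sigma_g:=\{a\in\N^m\mid\text{no nonzero }\gamma\in\Gamma\text{ satisfies }|\gamma_i|\le a_i\text{ for all }i\}.
\]
Since $pe_i\in\Gamma$, every $a\in\Sigma_g$ satisfies $a_i\le p-1$. On a simply connected open subset of $(\C^\times)^n$, fix branches of the $\log x_j$, and put $\xi_i:=\Phi(e_i)\cdot\log x$. As in Frobenius's method \cite[\S3.5]{SST}, we obtain solutions by differentiating with respect to the exponent.

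\begin{proposition}\label{prop:solutions}
The functions
\[
\psi_{z,a}:=x^{v^0+\Phi(z)}\,\xi_1^{a_1}\cdots\xi_m^{a_m}\qquad
(a\in\Sigma_g,\ z\in\Z^m,\ a_i<z_i<k-a_i)
\]
are linearly independent solutions of $M_A(\beta)$. In particular, if $k\ge2p$, then
\begin{equation}\label{eq:count}
\rank M_A(\beta)\ge\sum_{a\in\Sigma_g}\ \prod_{i=1}^m(k-2a_i-1).
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta\in\C^m$, put $v(\zeta):=v^0+\Phi(\zeta)$. Then $x^{v(\zeta)}=x^{v^0}e^{\zeta\cdot\xi}$, and
\[
\psi_{z,a}=\partial_\zeta^a\,x^{v(\zeta)}\big|_{\zeta=z}.
\]
Since $Av(\zeta)=\beta$ for all $\zeta$, the Euler equations hold. The $\xi_i$ are independent linear forms in $\log x$, so the functions $e^{z\cdot\xi}\xi^a$ are linearly independent.

We show that $\partial^{u_+}\psi_{z,a}=0$ for every nonzero $u\in L$. Since $u_-=(-u)_+$, this gives the remaining equations. Write $u=\Phi(\gamma)$ with $\gamma\in\Gamma$. We have
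\[
\partial^{u_+}x^{v(\zeta)}=P(\zeta)\,x^{v(\zeta)-u_+},\qquad
P(\zeta)=\prod_j\ \prod_{0\le t<u_j}\bigl(v(\zeta)_j-t\bigr).
\]
As $a\in\Sigma_g$, there is an index $i$ with $|\gamma_i|>a_i$. Let $0\le t\le a_i$. If $\gamma_i>0$, put $l=z_i-t$. Then $1\le l\le k$, and $P$ contains the factor
\[
v(\zeta)_{i,l,+}-t=\zeta_i-z_i .
\]
If $\gamma_i<0$, put $l=z_i+t+1$. Again $1\le l\le k$, and $P$ contains the factor
\[
v(\zeta)_{i,l,-}-t=z_i-\zeta_i .
\]
In both cases $(\zeta_i-z_i)^{a_i+1}$ divides $P$. Hence $\partial_\zeta^a\bigl(P(\zeta)x^{v(\zeta)-u_+}\bigr)$ vanishes at $\zeta=z$, as required.
\end{proof}

We choose $g$ by the averaging argument used for good lattice points in numerical integration; see \cite[Chapter~5]{Nie}.

\begin{lemma}\label{lem:boxes}
Let $h\in\N$, and let $p$ be a prime with $p\ge2^{h+2m+1}$. Then there is a nonzero $g$ such that
\[
|\Sigma_g|\ge2^{h-1}\binom{h+m-1}{m-1}.
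\]
\end{lemma}

\begin{proof}
Let $H$ be the union of the disjoint sets
\[
\{a\in\N^m\mid2^{h_i}\le a_i+1<2^{h_i+1}\text{ for all }i\}
\]
over all $(h_1,\dots,h_m)\in\N^m$ with sum $h$. Then $|H|=2^h\binom{h+m-1}{m-1}$. For $a\in H$, the box $|\gamma_i|\le a_i$ contains $\prod_i(2a_i+1)\le2^{h+2m}\le p/2$ integer vectors, and its nonzero integer vectors are nonzero modulo $p$.

Choose a nonzero $g$ uniformly at random. A vector that is nonzero modulo $p$ lies in $\Gamma$ with probability $(p^{m-1}-1)/(p^m-1)\le1/p$. Thus each $a\in H$ belongs to $\Sigma_g$ with probability at least $1/2$, and the expected value of $|\Sigma_g|$ is at least $|H|/2$.
\end{proof}

\subsection{The order of growth}

Let $R_m(V)$ be the supremum of $\rank M_A(\beta)$ over all pointed matrices $A$ of codimension $m$ with $\vol(A)\le V$, and over all $\beta$. Here $d$ is not restricted.

\begin{theorem}\label{thm:main}
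For every $m\ge2$ there are constants $c_m,C_m>0$ with the following properties.
\begin{enumerate}
\item For all $d\ge2$,
\[
c_m(\log d)^{m-1}\le\rho(d,m)\le C_m(\log d)^{m-1}.
\]
\item For all sufficiently large $V$,
\[
c_mV(\log V)^{m-1}\le R_m(V)\le C_mV(\log V)^{m-1}.
\]
\end{enumerate}
Both statements remain true if only homogeneous matrices are allowed.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}.

Let $p$ be a prime that is large in terms of $m$. Apply Lemma~\ref{lem:boxes} with $h=\lfloor\log_2p\rfloor-2m-1$. We obtain $g$ with $|\Sigma_g|\ge c\,p(\log p)^{m-1}$, where $c>0$ depends only on $m$. Take $k=3p$ and any $n\ge6mp+2$ in \S\ref{subsec:matrices}. Every factor in \eqref{eq:count} exceeds $p$. By Proposition~\ref{prop:solutions} and Lemma~\ref{lem:volume},
\begin{equation}\label{eq:family}
\rank M_A(\beta)\ge c\,p^{m+1}(\log p)^{m-1},\qquad\vol(A)\le2\cdot3^mp^{m+1}.
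\end{equation}
By Bertrand's postulate, every interval $[t/2,t]$ with $t\ge2$ contains a prime.

(1) For large $d$, choose such a prime $p$ with $t=d/(6m)$, and put $n=d+m$. Then $n\ge6mp+2$, and \eqref{eq:family} gives the lower bound. The finitely many remaining values of $d$ are covered by decreasing $c_m$, because the rank is never smaller than the volume.

(2) Choose $p$ with $t=\bigl(V/(2\cdot3^m)\bigr)^{1/(m+1)}$. Then $\vol(A)\le V$, and \eqref{eq:family} gives the lower bound.
\end{proof}

\section{An example}\label{sec:example}

We work out the construction in a case of codimension two.

\begin{example}
Let $m=2$, $p=13$, and $g=(1,5)$. Then $\Gamma$ is defined by $\gamma_2\equiv5\gamma_1\bmod13$. The coordinatewise minimal pairs $(|\gamma_1|,|\gamma_2|)$ with $0\ne\gamma\in\Gamma$ are
\[
(0,13),\quad(1,5),\quad(2,3),\quad(3,2),\quad(5,1),\quad(13,0).
\]
Hence $\Sigma_g$ consists of the $33$ pairs in the following table.
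\[
\begin{array}{c|ccccc}
a_1&0&1&2&3,4&5,\dots,12\\ \hline
a_2&0,\dots,12&0,\dots,4&0,1,2&0,1&0
\end{array}
\]
For $k\ge26$ and $n=4k+2$, Lemma~\ref{lem:volume} and \eqref{eq:count} give
\[
\vol(A)=13k^2+6k,\qquad\rank M_A(\beta)\ge33k^2-438k+497 .
\]
For $k=64$ we obtain a $256\times258$ matrix of volume $53632$ and a system of rank at least $107633$. Thus a system in two essential variables has rank greater than twice its volume.
\end{example}

Theorem~\ref{thm:main} does not determine the dependence on the codimension, and our constants give no improvement of \eqref{eq:SST} when $m$ is comparable to $d$.

\begin{question}
Is there an absolute constant $C$ such that
\[
\rho(d,m)\le\bigl(C\log(2+d/m)\bigr)^{m-1}
\]
for all $d,m\ge2$?
\end{question}

\end{document}
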